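\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Baire}{{}^{\kappa}\kappa}
\newcommand{\Seq}{{}^{{<}\kappa}\kappa}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\res}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}

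\title{All higher Kurepa trees can be continuous images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35, 03E47}
\keywords{Kurepa trees, generalized Baire spaces, continuous images, retracts}

\begin{document}

\begin{abstract}
For every uncountable cardinal $\kappa=\kappa^{{<}\kappa}$, we determine which combinations of continuous images and retracts of $\Baire$ can occur among the branch spaces of $\kappa$-Kurepa trees. In particular, it is consistent with the $\GCH$ that $\omega_2$-Kurepa trees exist and the branch space of each of them is a continuous image of ${}^{\omega_2}\omega_2$. This answers a question of L\"ucke and Schlicht. The constructions use one inaccessible cardinal, and we prove that this assumption is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $\kappa$ is an uncountable cardinal with $\kappa=\kappa^{{<}\kappa}$. The sets $N_s=\Set{x\in\Baire}{s\subseteq x}$ with $s\in\Seq$ generate the topology of the \emph{generalized Baire space} $\Baire$. By a \emph{tree} we mean a non-empty subset $T$ of $\Seq$ that is closed under initial segments. Its levels are the sets $T(\alpha)=T\cap{}^\alpha\kappa$, and $[T]$ is the closed set of all $x\in\Baire$ whose proper initial segments lie in $T$. A tree is \emph{thin} if its levels have cardinality less than $\kappa$, and a thin tree with $|[T]|>\kappa$ is a \emph{$\kappa$-Kurepa tree}. We call $T$ a \emph{continuous image} if some continuous function maps $\Baire$ onto $[T]$, and a \emph{retract} if this function can be chosen to be the identity on $[T]$.

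L\"ucke and Schlicht showed in \cite{LS15} that, unlike in the classical Baire space, some non-empty closed subsets of $\Baire$ are not continuous images of the whole space. In \cite{LS}, they investigated which Kurepa trees are continuous images or retracts. They proved that if $\kappa$-Kurepa trees exist, then one of them is not a retract \cite[Theorem 1.12]{LS}. This leaves five scenarios, each of which is understood to include the existence of a $\kappa$-Kurepa tree.

\begin{center}
\medskip
\begin{tabular}{c|c|c}
 & $\kappa$-Kurepa trees that & $\kappa$-Kurepa trees that\\
Scenario & are continuous images & are retracts\\ \hline
(I) & all & none\\
(II) & all & some\\
(III) & some, but not all & none\\
(IV) & some, but not all & some\\
(V) & none & none
\end{tabular}
\medskip
\end{center}

Cardinal arithmetic decides the scenario in two cases. If $\mu^\omega\geq\kappa$ for some $\mu<\kappa$, then only (V) is possible \cite[Theorem 1.1]{LS}. If $\kappa$ is (strongly) inaccessible, then ${}^{{<}\kappa}2$ is a retract and (IV) holds \cite[Theorem 1.4]{LS}. The remaining cardinals are those with the following property:
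\begin{equation}\tag{$*$}
\text{$\kappa$ is not inaccessible, and $\mu^\omega<\kappa$ for all $\mu<\kappa$.}
\end{equation}
Under the $\GCH$, these are the successors of cardinals of uncountable cofinality.

Two scenarios were known to occur at such cardinals. Scenario (IV) holds in $\LL$ by \cite[Theorems 1.6 and 1.7]{LS}. Lambie-Hanson and Stejskalov\'a \cite[Theorem B]{LHS} used an inaccessible cardinal to obtain (V) at $\omega_2$ together with the $\GCH$, which answered \cite[Question 6.2]{LS}. The question whether $\omega_2$-Kurepa trees can exist and all be continuous images is \cite[Question 6.1]{LS}.\footnote{This question is of interest only under an assumption on cardinal arithmetic, such as our standing one. If $2^{\omega_1}=2^{\omega_2}$, then every non-empty subset of ${}^{\omega_2}\omega_2$ is the range of a locally constant function.} To our knowledge, none of (I), (II) and (III) was known to be consistent at any $\kappa=\kappa^{{<}\kappa}$.

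\subsection{Scenarios that can be forced}

Our main result says that the restrictions listed above are the only ones. It also covers successors of singular cardinals and weakly inaccessible cardinals.

\begin{theorem}\label{theorem:Main}
Assume that $\kappa$ satisfies $(*)$ and that $\lambda>\kappa$ is inaccessible. For each of the scenarios \textup{(I)--(V)}, there is a ${<}\kappa$-distributive partial order of cardinality $\lambda$ with the $\lambda$-chain condition which forces that $2^\kappa=\kappa^+=\lambda$ and that this scenario holds at $\kappa$.
\end{theorem}

These partial orders preserve $(*)$, the equation $\kappa=\kappa^{{<}\kappa}$ and the $\GCH$. By forcing (I) over $\LL$, we obtain a positive answer to the question of L\"ucke and Schlicht.

\begin{corollary}
If the existence of an inaccessible cardinal is consistent with $\ZFC$, then so is the conjunction of the following statements:
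\begin{enumerate}
\item The $\GCH$ holds and there is an $\omega_2$-Kurepa tree.
\item For every $\omega_2$-Kurepa tree $T$, the set $[T]$ is a continuous image of ${}^{\omega_2}\omega_2$, but not a retract of ${}^{\omega_2}\omega_2$. \qed
\end{enumerate}
\end{corollary}

All five models come from one construction. We add a Kurepa tree $T$ with $\lambda$ branches by initial segments, following Stewart \cite{Stewart}, and simultaneously collapse $\lambda$ to become $\kappa^+$ (compare \cite{JinShelah}). The branches of $T$ can be equipped with generic witnesses that make $[T]$ a continuous image. The main difficulty is to ensure that these witnesses do not create further Kurepa trees that lack witnesses of their own. We use an elaboration of Silver's splitting argument \cite{Silver} to show that every branch of every thin tree depends continuously on fewer than $\kappa$ branches of $T$ over an intermediate model, and does not depend on their witnesses.

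\subsection{Scenarios that require an inaccessible cardinal}

The next result shows that the hypothesis of Theorem \ref{theorem:Main} is needed for every scenario other than (IV).

\begin{theorem}\label{theorem:Lower}
Assume that $\kappa^+$ is not inaccessible in $\LL$.
\begin{enumerate}
\item Some $\kappa$-Kurepa tree is not a continuous image.
\item If $\mu^\omega<\kappa$ for all $\mu<\kappa$, then some $\kappa$-Kurepa tree is a retract.
\end{enumerate}
\end{theorem}

The first part is proved in \cite[Theorem 1.6]{LS} under the additional assumption that $\kappa$ is not inaccessible in $\LL$, and the second in \cite[Theorem 1.7]{LS} under the assumption $\VV=\LL$. Those proofs use morasses. Ours is a variant of Solovay's construction of Kurepa trees in models of the form $\LL[A]$ (see \cite[Section 4]{Jech}).

\begin{corollary}
For each of the scenarios \textup{(I)}, \textup{(II)}, \textup{(III)} and \textup{(V)}, the statement that the $\GCH$ holds and this scenario occurs at $\omega_2$ is equiconsistent with the existence of an inaccessible cardinal. \qed
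\end{corollary}

In particular, the inaccessible cardinal in \cite[Theorem B]{LHS} cannot be omitted.

\section{Coverable sets}

We will assemble continuous images from pieces that need not be closed. The following notion is suited to this purpose.

\begin{definition}
A non-empty set $X\subseteq\Baire$ is \emph{coverable} if there is a continuous function from $\Baire$ into the closure of $X$ whose range contains $X$.
\end{definition}

Thus a closed set is coverable exactly if it is a continuous image of $\Baire$. The next criterion is a variant of the description of continuous images by ${<}\kappa$-closed trees in \cite[Section 2]{LS15}.

\begin{lemma}\label{lemma:Criterion}
Let $\emptyset\neq X\subseteq\Baire$, let $Q$ be a strict partial order with $|Q|\leq\kappa$ and let $\pi:Q\to\Seq$ satisfy $\pi(q)\subsetneq\pi(q')$ whenever $q<q'$. For an increasing sequence $\vec q$ in $Q$, set $\pi(\vec q)=\bigcup_i\pi(q_i)$. Then $X$ is coverable, provided that:
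\begin{enumerate}
\item $N_{\pi(\vec q)}\cap X\neq\emptyset$ for every increasing sequence $\vec q$ of length less than $\kappa$.
\item Every element of $X$ equals $\pi(\vec q)$ for an increasing sequence $\vec q$ of length $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a surjection $e:\kappa\to Q$, and choose $x_s\in N_s\cap X$ whenever this set is non-empty. Given $w\in\Baire$, let $\ell\leq\kappa$ be maximal such that $\vec q=e\circ(w\res\ell)$ is increasing. Set $f(w)=\pi(\vec q)$ if $\ell=\kappa$, and $f(w)=x_{\pi(\vec q)}$ otherwise. By (1) and (2), the range of $f$ lies between $X$ and its closure. If $\ell<\kappa$, then $f$ is constant on $N_{w\res(\ell+1)}$. If $\ell=\kappa$, then $f[N_{w\res\alpha}]\subseteq N_{\pi(\vec q\res\alpha)}$ for all $\alpha<\kappa$. Hence $f$ is continuous.
\end{proof}

For $0<\tau<\kappa$, a bijection between ${}^\tau\kappa$ and $\kappa$ identifies $(\Baire)^\tau$ with $\Baire$. The basic open sets then become the products $N_{\vec t}=\prod_{i<\tau}N_{t_i}$ in which all $t_i$ have the same length.

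\begin{lemma}\label{lemma:Closure}
The class of coverable sets is closed under dense subsets, unions of at most $\kappa$ sets, products of fewer than $\kappa$ sets and continuous images.
\end{lemma}

\begin{proof}
The first statement is trivial. The next two hold because $\Baire$ is homeomorphic to the sum of $\kappa$ copies of itself and to each $(\Baire)^\tau$.

Let $f$ witness that $X$ is coverable and let $F:X\to\Baire$ be continuous. Let $Q$ consist of all triples $\langle u,t,v\rangle$ of elements of $\Seq$ of equal length with
\[
f[N_u]\subseteq N_t\quad\text{and}\quad F[X\cap N_t]\subseteq N_v.
\]
Order $Q$ by proper coordinatewise extension and set $\pi(u,t,v)=v$. For each such triple, $N_t$ meets the closure of $X$. It therefore meets $X$, and so $N_v$ meets $F[X]$. Moreover, $Q$ is closed under unions of increasing sequences of length less than $\kappa$. Finally, if $x=f(w)\in X$, then continuity yields a club of $\alpha<\kappa$ with $\langle w\res\alpha,x\res\alpha,F(x)\res\alpha\rangle\in Q$. So Lemma \ref{lemma:Criterion} applies to $F[X]$.
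\end{proof}

\section{Labelled trees}\label{section:Forcing}

In Sections \ref{section:Forcing}--\ref{section:Branches}, we assume $(*)$ and fix an inaccessible $\lambda>\kappa$ and a non-empty set $\Gamma\subseteq\{0,1,2\}$. Let $\theta$ be the least cardinal with $2^\theta\geq\kappa$. Let $\nu$ be the least cardinal such that $\rho^\nu\geq\kappa$ for some cardinal $\rho<\kappa$, and fix such a $\rho$. Then $\omega<\nu\leq\theta<\kappa$. Since $\kappa$ is regular, we have $2^{{<}\theta}<\kappa$ and $\rho^{{<}\nu}<\kappa$. The inequality $\rho^\nu\leq(\rho^{{<}\nu})^{\cof(\nu)}$ now shows that $\nu$ is regular.

The \emph{colour} of a non-empty sequence $t$ is $t(0)$, and $\lh(t)$ denotes its length. A \emph{successor node} is a node of successor length. For $s\subseteq t$, we write $[s,t]$ for the set of initial segments of $t$ that extend $s$, including $s$ and $t$. A \emph{path} through a tree $T$ is a sequence $t\in\Seq$ of non-zero limit length whose proper initial segments lie in $T$. It may or may not belong to $T$. A sequence of limit length \emph{eventually avoids} a set $Z$ if all its sufficiently long proper initial segments lie outside $Z$.

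\begin{definition}
A condition $p$ in $\PP=\PP(\Gamma)$ consists of the following objects.
\begin{enumerate}
\item[(P1)] A successor ordinal $\delta^p<\kappa$, called the \emph{height} of $p$, and a tree $T^p\subseteq{}^{{\leq}\delta^p}\kappa$ of cardinality less than $\kappa$ with $T^p(1)=\Set{\langle n\rangle}{n\in\Gamma}$. Every node has an extension in $\Top(p)=T^p(\delta^p)$, and there are fewer than $\kappa$ paths of colour $2$ through $T^p$.
\item[(P2)] A set $E^p\subseteq T^p$ of nodes of colour $0$. A path $t$ of colour $0$ or $1$ through $T^p$ must belong to $T^p$ if $\cof(\lh(t))<\nu$, and also if $\Set{\alpha<\lh(t)}{t\res\alpha\in E^p}$ contains a club in $\lh(t)$.
\item[(P3)] A set $a^p\in[\lambda]^{{<}\kappa}$ of \emph{labels} and, for each $\xi\in a^p$, a node $b^p_\xi\in\Top(p)$ and a closed set $c^p_\xi\subseteq\delta^p$ with $b^p_\xi\res\alpha\in E^p$ for all $\alpha\in c^p_\xi$.
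\item[(P4)] For each $\xi\in a^p$, a set $Z^p_\xi\subseteq T^p\setminus\Top(p)$ of successor nodes of colour $2$. Every successor node $s\in T^p\setminus Z^p_\xi$ must have an extension $t\in\Top(p)$ with $[s,t]\cap Z^p_\xi=\emptyset$.
\item[(P5)] A condition $g^p$ in the L\'evy collapse $\Col(\kappa,{<}\lambda)$.
\end{enumerate}
When comparing $q$ with $p$, we call sequences of length greater than $\delta^p$ \emph{new}. We set $q\leq p$ if the following hold.
\begin{enumerate}
\item[(O1)] $\delta^p\leq\delta^q$, $a^p\subseteq a^q$ and $g^p\subseteq g^q$. Deleting the new nodes from $T^q$ and $E^q$ yields $T^p$ and $E^p$. For $\xi\in a^p$, deleting the new nodes from $Z^q_\xi$ yields $Z^p_\xi$, and we have $b^p_\xi\subseteq b^q_\xi$ and $c^p_\xi=c^q_\xi\cap\delta^p$.
\item[(O2)] If $\eta\leq\xi$ are in $a^p$, then every new node in $Z^q_\eta$ lies in $Z^q_\xi$, and $[b^p_\xi,b^q_\xi]\cap Z^q_\eta=\emptyset$.
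\item[(O3)] If $\eta<\xi$ are in $a^p$, then every new path of colour $2$ through $T^q$ that eventually avoids $Z^q_\xi$ has an immediate successor in $T^q\setminus Z^q_\eta$.
\end{enumerate}
\end{definition}

This relation is transitive. The three colours play different roles. Branches of colour $0$ use the clubs $c_\xi$ as witnesses for Lemma \ref{lemma:Criterion}. Branches of colour $2$ use the fact that they eventually avoid the sets $Z_\eta$, a witness that is compatible with having few paths. Branches of colour $1$ receive no witnesses. A reader who is only interested in scenario (I) may take $\Gamma=\{0\}$, in which case all sets $Z^p_\xi$ are empty.

There are two elementary ways to extend a condition. We can \emph{attach} fewer than $\kappa$ unused labels $\xi$ to arbitrary top nodes, setting $c_\xi=Z_\xi=\emptyset$. We can also \emph{add a level} of cardinality less than $\kappa$ that contains a successor of every top node, extending the nodes $b_\xi$ arbitrarily to this level and leaving all other components unchanged. Neither operation creates paths.

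Two conditions with the same $T^p$ and $E^p$ are compatible if they agree on their common labels and their collapse parts are compatible. The $\Delta$-system lemma thus shows that $\PP$ has the $\lambda$-chain condition. Clearly $|\PP|=\lambda$.

If $\gamma\in a^p$, then $p\res\gamma$ denotes the condition obtained by discarding all labels greater than $\gamma$ and restricting $g^p$ to $\Col(\kappa,{<}\gamma)$. Note that the label $\gamma$ is kept and that $p\leq p\res\gamma$. Let $\PP_\gamma$ be the suborder of all conditions of the form $p\res\gamma$. Then $|\PP_\gamma|<\lambda$.

Given $r\leq p\res\gamma$ in $\PP_\gamma$, a \emph{lifting} is a map $t\mapsto t^+$ from $\Top(p)$ to $\Top(r)$ with $t\subseteq t^+$ and $[t,t^+]\cap Z^r_\gamma=\emptyset$. By (P4), every partial map with these properties extends to a lifting.

\begin{lemma}\label{lemma:Amalgam}
Let $\gamma\in a^p$, let $r\leq p\res\gamma$ be in $\PP_\gamma$ and let $t\mapsto t^+$ be a lifting. Then there is $q\leq p$ with $q\res\gamma=r$, $a^q=a^p\cup a^r$ and $b^q_\xi=(b^p_\xi)^+$ for all $\xi\in a^p$ above $\gamma$.
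\end{lemma}

\begin{proof}
Set $g^q=g^p\cup g^r$. For $\xi\in a^p$ above $\gamma$, set $c^q_\xi=c^p_\xi$ and $Z^q_\xi=Z^p_\xi\cup Z$, where $Z$ consists of the new successor nodes of colour $2$ in $T^r\setminus\Top(r)$ that are not initial segments of any $t^+$. The other components are prescribed by the statement.

The segments $[t,t^+]$ witness (P4) for the labels above $\gamma$. If $\eta\leq\gamma$ is in $a^p$, then the new nodes of $Z^r_\eta$ lie in $Z^r_\gamma$ and hence in $Z$. So each $[t,t^+]$ is disjoint from $Z^q_\eta$ for all $\eta\in a^p$, and (O2) holds. For $\xi\leq\gamma$, clause (O3) follows from $r\leq p\res\gamma$. For $\xi>\gamma$, a new path of colour $2$ that eventually avoids $Z^q_\xi$ is a proper initial segment of some $t^+$, and its successor along $t^+$ is as required.
\end{proof}

Hence $p\mapsto p\res\gamma$ is a projection from a dense open subset of $\PP$ onto $\PP_\gamma$. If $G$ is $\PP$-generic over $\VV$, then $G_\gamma=G\cap\PP_\gamma$ is $\PP_\gamma$-generic over $\VV$. We will repeatedly use the following consequence: \emph{if $p$ forces that a statement about $\PP_\gamma$-names holds in $\VV[\dot G_\gamma]$, then so does $p\res\gamma$.}

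\section{Arrays of conditions}

We now construct lower bounds for many descending sequences at once, in such a way that all these bounds have the same restriction to $\gamma$. Fix $\gamma<\lambda$ and a non-empty set $W$.

A \emph{row} is a family $\vec p=\seq{p_z}{z\in W}$ of conditions such that $\gamma\in a^{p_z}$, the condition $p_z\res\gamma$ does not depend on $z$, and fewer than $\kappa$ labels occur in the whole family. In particular, all $p_z$ have the same tree.

A \emph{padding} of a row is obtained in two steps. First, choose distinct labels $\xi_t$ for the top nodes $t$, greater than all labels in the row, and attach $\xi_t$ to $t$ in every $p_z$. Second, choose an injection $\iota$ from the set of all labels that now occur into $\kappa$, and add the level that consists of the nodes $b^{p_z}_\xi\conc\langle\iota(\xi)\rangle$ for all $z$ and $\xi$. In the condition with index $z$, this node becomes the new value of $b_\xi$. The result is again a row.

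A sequence $\seq{\vec p^{\,i}}{i<\ell}$ of rows with $\ell<\kappa$ is \emph{descending} if the heights strictly increase and each column $\seq{p^i_z}{i<\ell}$ is decreasing in $\PP$. We denote the components of $p^i_z$ by $\delta^i$, $T^i$, $E^i$, $a^i_z$, $b^i_{z,\xi}$, $c^i_{z,\xi}$, $Z^i_{z,\xi}$ and $g^i_z$. The superscript ${<}\ell$ indicates the union over all $i<\ell$ for which the component is defined. If $\ell$ is a limit ordinal, then we set
\[
B^\ell=\Set{b^{<\ell}_{z,\xi}}{z\in W,~\xi\in a^{<\ell}_z}.
\]
This is a set of paths of length $\delta=\delta^{<\ell}$ through $T^{<\ell}$.

In this situation, we define a \emph{limit} $\vec p^{\,\ell}$ of the sequence. Let $A=\bigcup_z a^{<\ell}_z$, choose an injection $\iota:A\to\kappa$ and set $\delta^\ell=\delta+2$. The tree $T^\ell$ consists of $T^{<\ell}$ and the initial segments of the following sequences, where $t$ ranges over the paths of length $\delta$ through $T^{<\ell}$.
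\begin{itemize}
\item The sequence $t\conc\langle0,0\rangle$, if $t\in B^\ell$, or if $t$ has colour $0$ or $1$ and $\cof(\delta)<\nu$.
\item The sequence $t\conc\langle\iota(\eta),0\rangle$, if $t\notin B^\ell$ has colour $2$, $\eta\in A$, and $t$ eventually avoids $Z^{<\ell}_{z,\xi}$ for some $z\in W$ and some $\xi\in a^{<\ell}_z$ above $\eta$. In this case, the node $t\conc\langle\iota(\eta)\rangle$ is said to have \emph{rank} $\eta$.
\end{itemize}
Let $E^\ell$ consist of $E^{<\ell}$ and the members of $B^\ell$ of colour $0$. Set $a^\ell_z=a^{<\ell}_z$, $g^\ell_z=g^{<\ell}_z$ and $b^\ell_{z,\xi}=b^{<\ell}_{z,\xi}\conc\langle0,0\rangle$. Set $c^\ell_{z,\xi}=c^{<\ell}_{z,\xi}\cup\{\delta\}$ if $b^\ell_{z,\xi}$ has colour $0$, and $c^\ell_{z,\xi}=\emptyset$ otherwise. Finally, let
\[
Z^\ell_{z,\xi}=Z^{<\ell}_{z,\xi}\cup\Set{s\in T^\ell(\delta+1)}{\text{$s$ has a rank, and this rank is less than $\xi$}}.
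\]

\begin{definition}
An \emph{array} is a descending sequence $\seq{\vec p^{\,i}}{i<\ell}$ of rows with the following properties.
\begin{enumerate}
\item[(A1)] The row $\vec p^{\,0}$ is a padding. Each $\vec p^{\,i+1}$ is a padding of a row $\seq{q_z}{z\in W}$ with $q_z\leq p^i_z$ for all $z$.
\item[(A2)] If $i$ is a limit ordinal, then $\vec p^{\,i}$ is a limit of the preceding rows.
\item[(A3)] If $k<i$ and $b^k_{z,\xi}=b^k_{z',\xi}$, then $b^i_{z,\xi}=b^i_{z',\xi}$. If $|W|<\kappa$, then this is only required for nodes of colour $0$ or $2$.
\end{enumerate}
\end{definition}

By induction on $i$, arrays \emph{separate labels}: if $b^i_{z,\xi}=b^i_{z',\xi'}$, then $\xi=\xi'$.

\begin{lemma}\label{lemma:Limit}
Appending a limit to an array of limit length $\ell<\kappa$ yields an array.
\end{lemma}

\begin{proof}
Set $\delta=\delta^{<\ell}$. We have $|B^\ell|<\kappa$. This is clear if $|W|<\kappa$. Otherwise, (A3) shows that $b^{<\ell}_{z,\xi}$ is determined by $\xi$ and any one of the nodes $b^k_{z,\xi}$.

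\begin{claim*}
Assume that $\cof(\ell)>\omega$ and let $t$ be a path of length $\delta$ through $T^{<\ell}$. If $t$ has colour $2$, or if $t\res\alpha\in E^{<\ell}$ for club many $\alpha<\delta$, then $t\in B^\ell$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We use Fodor's lemma in the following form: a regressive function on a stationary subset of $\ell$ is bounded on a stationary set. Let $\Sigma$ be the set of limit ordinals $i<\ell$ with $t\res\delta^{<i}\in B^i$. We first show that $\Sigma$ is stationary. In the second case of the claim, this holds because $i\mapsto\delta^{<i}$ is continuous and the members of $E^{<\ell}$ of length $\delta^{<i}$ lie in $B^i$.

Suppose that $t$ has colour $2$ and $\Sigma$ is non-stationary. For each limit $i\notin\Sigma$, the node $t\res(\delta^{<i}+1)$ has some rank $\eta_i$. Hence there are $z_i\in W$, $k_i<i$ and $\xi_i\in a^{k_i}_{z_i}$ with $\xi_i>\eta_i$ such that
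\[
t\res\alpha\notin Z^{<\ell}_{z_i,\xi_i}\quad\text{whenever}\quad\delta^{k_i}\leq\alpha<\delta^{<i}.
\]
There is $k<\ell$ such that $k_i\leq k<i$ for infinitely many of these $i$. If $i<j$ are two of them, then $\xi_j\in a^{<i}_{z_j}$ and $t\res(\delta^{<i}+1)\notin Z^i_{z_j,\xi_j}$. By the definition of the limit at stage $i$, this means that $\eta_i\geq\xi_j>\eta_j$. We obtain an infinite descending sequence of ordinals, which is impossible.

Now, for each $i\in\Sigma$, choose $z_i\in W$, $k_i<i$ and $\xi_i\in a^{k_i}_{z_i}$ with $t\res\delta^{<i}=b^{<i}_{z_i,\xi_i}$. There is $k<\ell$ such that $k_i\leq k<i$ for unboundedly many $i\in\Sigma$. For these $i$, we have $b^k_{z_i,\xi_i}=t\res\delta^k$, and this node has colour $0$ or $2$. By separation of labels and (A3), the corresponding paths $b^{<\ell}_{z_i,\xi_i}$ all coincide. So they are equal to $t$.
\end{proof}

We check that $p^\ell_z$ is a condition. If $\cof(\delta)<\nu$, then there are fewer than $\kappa$ paths of length $\delta$, by the choice of $\nu$. If $\cof(\delta)\geq\nu$, then the claim shows that all paths of colour $2$ and length $\delta$ lie in $B^\ell$, and that
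\begin{equation}\label{equation:Level}
T^\ell(\delta)=B^\ell.
\end{equation}
In both cases, we obtain the cardinality requirements in (P1). Clause (P2) holds at $\delta$ by construction in the first case and by the claim in the second. Clause (P3) is immediate.

By (A1), every node of $T^{<\ell}$ has an extension in $B^\ell$, which completes (P1). For (P4), let $\eta\in a^\ell_z$ and let $s\in T^\ell\setminus Z^\ell_{z,\eta}$ be a successor node. We may assume that $s\in T^i$ and $\eta\in a^i_z$ for some $i<\ell$, since the case $\lh(s)>\delta$ is trivial. In the condition $q_z$ that is padded to give $p^{i+1}_z$, there is a top node $t\supseteq s$ with $[s,t]\cap Z^{q_z}_\eta=\emptyset$. The padding attaches a label $\xi>\eta$ to $t$. By (O2) and the definition of the limit, $[s,b^\ell_{z,\xi}]$ is disjoint from $Z^\ell_{z,\eta}$.

Next, we check that $p^\ell_z\leq p^i_z$ for $i<\ell$. Clause (O1) is clear, and (O2) and (O3) only need to be checked for sequences of length at least $\delta$. Clause (O2) holds because a rank below $\eta$ is below every $\xi\geq\eta$, and successors of members of $B^\ell$ have no rank. For (O3), let $\eta<\xi$ be in $a^i_z$ and let $t$ be a path of colour $2$ and length $\delta$ that eventually avoids $Z^\ell_{z,\xi}$. The required successor is $t\conc\langle0\rangle$ if $t\in B^\ell$, and $t\conc\langle\iota(\eta)\rangle$ otherwise.

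Finally, $p^\ell_z\res\gamma$ does not depend on $z$, the set $A$ has cardinality less than $\kappa$, and (A3) passes to the limit.
\end{proof}

Given a $\PP$-generic filter $G$, we write $T$, $E$, $b_\xi$, $c_\xi$ and $Z_\xi$ for the unions of the corresponding components of the conditions in $G$.

\begin{lemma}\label{lemma:Basic}
The partial order $\PP$ is ${<}\kappa$-distributive, and the following hold in $\VV[G]$.
\begin{enumerate}
\item $2^\kappa=\kappa^+=\lambda$. Every subset of $\HH(\kappa)$ lies in some $\VV[G_\gamma]$, and each $\VV[G_\gamma]$ contains only $\kappa$ many subsets of $\HH(\kappa)$.
\item The tree $T$ is thin, and $\seq{b_\xi}{\xi<\lambda}$ is an injective enumeration of $[T]$.
\item If $b_\xi$ has colour $0$, then $c_\xi$ is a club in $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ is a singleton, then (A3) is trivial. By Lemma \ref{lemma:Limit}, we can then build arrays of any length less than $\kappa$ below any condition, making arbitrary extensions at successor steps. This proves distributivity and shows that the conditions in $G$ have unbounded heights. It also proves (3), because limits add their supremum $\delta$ to the relevant sets $c_\xi$. Padding shows that the $b_\xi$ are distinct, and $T$ is thin by (P1) and (O1).

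The collapse parts and the chain condition give $2^\kappa=\kappa^+=\lambda$. A subset of $\HH(\kappa)$ has a nice name that involves fewer than $\lambda$ conditions. If $\gamma$ is large enough, then such a condition lies in $G$ exactly if it has an extension in $G_\gamma$. Since $(2^\kappa)^{\VV[G_\gamma]}<\lambda$, this proves (1).

Suppose that $p$ forces $\dot y$ to be an element of $[T]$ different from all $b_\xi$. Since $\kappa$ remains regular, we can build an array $\seq{p^i}{i\leq\nu}$ with one column below $p$ such that $p^{i+1}$ forces $b^{i+1}_\xi\not\subseteq\dot y$ for all $\xi\in a^i$. By \eqref{equation:Level}, the condition $p^\nu$ forces $\dot y\res\delta^{<\nu}\notin T$, a contradiction.
\end{proof}

We now turn to branches of arbitrary thin trees. The following notions refer to a fixed $\gamma<\lambda$.

\begin{definition}
Let $p$ be a condition with $\gamma\in a^p$ and let $\dot y$ be a name for an element of $\Baire$.
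\begin{enumerate}
\item A \emph{fork} below $p$ is a pair $q_0,q_1\leq p$ with $q_0\res\gamma=q_1\res\gamma$ and $b^{q_0}_\xi=b^{q_1}_\xi$ for all $\xi\in a^p$. For a \emph{weak fork}, the last equation is only required if $b^p_\xi$ has colour $0$ or $2$.
\item The condition $p$ \emph{determines} $\dot y$ if there is no fork $q_0,q_1$ below $p$ with incomparable $v_0,v_1\in\Seq$ such that $q_j\Vdash v_j\subseteq\dot y$ for $j<2$. It \emph{strongly determines} $\dot y$ if there is no such weak fork.
\end{enumerate}
\end{definition}

Both properties are inherited by extensions of $p$. The \emph{code} of a continuous function $f:\Baire\to\Baire$ is the set of all pairs $\langle u,v\rangle$ with $f[N_u]\subseteq N_v$.

\begin{lemma}\label{lemma:Splitting}
Let $S\in\VV[G_\gamma]$ be a thin tree and let $\dot y^G\in[S]$.
\begin{enumerate}
\item Some condition in $G$ determines $\dot y$.
\item If, in $\VV[G]$, the point $\dot y^G$ lies in the range of a continuous $f:\Baire\to[S]$ whose code is in $\VV[G_\gamma]$, then some condition in $G$ strongly determines $\dot y$.
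\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together. Fix a $\PP_\gamma$-name $\dot S$ for $S$. In case (2), also fix a name $\dot f$ for $f$, a $\PP_\gamma$-name $\dot C$ for its code and a name $\dot w$ for a preimage of $\dot y^G$. If the conclusion fails, then some $p^*$ with $\gamma\in a^{p^*}$ forces that these names are as described and has no extension that (strongly) determines $\dot y$.

Work in $\VV$. In case (1), let $W={}^\theta2$. In case (2), let $W$ consist of the eventually zero elements of ${}^\theta2$, so that $|W|<\kappa$. Enumerate ${}^{{<}\theta}2$ without repetitions as $\seq{\sigma_i}{i<\varepsilon}$, in order of non-decreasing length. Then $\varepsilon<\kappa$ is a limit ordinal. We construct an array $\seq{\vec p^{\,i}}{i\leq\varepsilon}$ with the following property:
\begin{enumerate}
\item[($\dagger$)] If $z\neq z'$ and their longest common initial segment is not in $\Set{\sigma_k}{k<i}$, then $p^i_z=p^i_{z'}$.
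\end{enumerate}
Start with a padding of the constant row with value $p^*$, and use Lemma \ref{lemma:Limit} at limit stages. Limits preserve ($\dagger$), since equal columns have equal limits.

Suppose that $\vec p^{\,i}$ is given and set $\sigma=\sigma_i$. By ($\dagger$), all $p^i_z$ with $\sigma\subseteq z$ are equal to a single condition $p$. If $\sigma$ has successor length, then an earlier step has produced a sequence $v_\sigma$ with $p\Vdash v_\sigma\subseteq\dot y$. If this happens in case (2), then choose $p'\leq p$ and $u_\sigma\in\Seq$ with
\[
p'\Vdash u_\sigma\subseteq\dot w\ \wedge\ \langle u_\sigma,v_\sigma\rangle\in\dot C.
\]
In all other situations, set $p'=p$. Choose a (weak) fork $q_0,q_1$ below $p'$ and incomparable sequences $v_{\sigma\conc\langle0\rangle}$ and $v_{\sigma\conc\langle1\rangle}$ with $q_j\Vdash v_{\sigma\conc\langle j\rangle}\subseteq\dot y$. Let $r=q_0\res\gamma$. By separation of labels and (O2), there is a lifting from $\Top(p)$ to $\Top(r)$ with $(b^p_\xi)^+=b^{q_0}_\xi$ for all $\xi\in a^p$ above $\gamma$.

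If $\sigma\conc\langle j\rangle\subseteq z$, then set $q_z=q_j$. If $\sigma\not\subseteq z$, then let $q_z$ be the condition constructed in Lemma \ref{lemma:Amalgam} from $p^i_z$, $r$ and this lifting. Let $\vec p^{\,i+1}$ be a padding of the row $\seq{q_z}{z\in W}$. For all $z\in W$ and $\xi\in a^i_z$, we have
\[
b^{q_z}_\xi=b^r_\xi\ \text{ if }\xi\leq\gamma,\qquad b^{q_z}_\xi=(b^i_{z,\xi})^+\ \text{ if }\xi>\gamma,
\]
with the possible exception of nodes of colour $1$ in case (2). So (A3) is preserved. If the longest common initial segment of $z$ and $z'$ is enumerated after $\sigma$, then either both extend the same $\sigma\conc\langle j\rangle$ or neither extends $\sigma$. So ($\dagger$) is preserved as well.

Let $r^*$ be the common restriction to $\gamma$ of the conditions $p^\varepsilon_z$, and let $\alpha<\kappa$ bound the lengths of all $v_\sigma$. Take a generic filter $H$ that contains one of the $p^\varepsilon_z$. Then $p^*,r^*\in H$.

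\begin{claim*}
For each $z\in{}^\theta2$, some node in $\dot S^H(\alpha)$ extends $v_\sigma$ for all $\sigma\subseteq z$ of successor length.
\end{claim*}

\begin{proof}[Proof of the Claim]
In case (1), this statement is forced by $p^\varepsilon_z$, as witnessed by $\dot y\res\alpha$. Since $\dot S$ is a $\PP_\gamma$-name, it is also forced by $r^*$.

In case (2), each statement $\langle u_\sigma,v_\sigma\rangle\in\dot C$ is forced by a condition in the last row, and hence by $r^*$. If $\sigma\subseteq\sigma'$, then $u_\sigma$ and $u_{\sigma'}$ are comparable, because a single condition in the last row forces both to be initial segments of $\dot w$. So there is $w\in\Baire$ that extends all $u_\sigma$ with $\sigma\subseteq z$. The node $\dot f^H(w)\res\alpha$ is as required.
\end{proof}

Distinct $z$ give distinct nodes, and therefore $|\dot S^H(\alpha)|\geq2^\theta\geq\kappa$. This contradicts the fact that $p^*$ forces $\dot S$ to be thin.
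\end{proof}

\section{Generic branches}\label{section:Branches}

In this section, we work in $\VV[G]$ and complete the proof of Theorem \ref{theorem:Main}. The following notation depends on an ordinal $\gamma<\lambda$. Let $K$ be the set of successor nodes in $T\setminus Z_\gamma$. For $s\in K$ and $t\in T\cup[T]$, write $s\sqsubseteq t$ if $s\subseteq t$ and $[s,t]\cap Z_\gamma=\emptyset$. Set
\[
X_s=\Set{b_\xi}{\gamma<\xi<\lambda,~s\sqsubseteq b_\xi}.
\]
If $s\sqsubseteq t$ are in $K$, then $X_t\subseteq X_s$.

\begin{lemma}\label{lemma:Pieces}
If $s\in K$, then $|X_s|=\lambda$. If $s$ has colour $0$ or $2$, then $X_s$ is coverable.
\end{lemma}

\begin{proof}
In any condition $p$ with $\gamma\in a^p$ and $s\in T^p\setminus Z^p_\gamma$, we can use (P4) to attach an arbitrarily large label $\xi$ to a top node $t\supseteq s$ with $[s,t]\cap Z^p_\gamma=\emptyset$. By (O2), the resulting condition forces $b_\xi\in X_s$. This proves the first statement. For the second, we apply Lemma \ref{lemma:Criterion}.

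Assume that $s$ has colour $0$. Let $Q$ consist of all pairs $\langle t,c\rangle$ such that $s\subseteq t\in T$ and $c$ is a closed set of ordinals with maximum $\lh(t)$ and $t\res\alpha\in E$ for all $\alpha\in c$. Order $Q$ by proper extension in the first coordinate and end-extension in the second, and set $\pi(t,c)=t$. Along an increasing sequence of limit length less than $\kappa$, the union of the second coordinates is a club in the length of the union of the first coordinates. By (P2), the latter union lies in $T$. Every node of $T$ above $s$ has an extension in $X_s$ by the first statement, so the first requirement of Lemma \ref{lemma:Criterion} holds. The clubs $c_\xi$ witness the second.

Assume that $s$ has colour $2$. Fix $p\in G$ with $\gamma,\gamma+1\in a^p$. Let $Q$ consist of all $t\in K$ with $s\sqsubseteq t$ and $\lh(t)>\delta^p$. Set $t<t'$ if $t\subsetneq t'$ and $[t,t']\cap Z_{\gamma+1}=\emptyset$, and let $\pi$ be the identity. Every $t\in Q$ satisfies $\emptyset\neq X_t\subseteq X_s$. The union $t$ of an increasing sequence of limit length less than $\kappa$ is a path that eventually avoids $Z_{\gamma+1}$. By (O3), it has an immediate successor $t'\in K$. Since $Z_\gamma$ only contains successor nodes, we have $s\sqsubseteq t'$, and so $\emptyset\neq X_{t'}\subseteq X_s\cap N_t$. This verifies the first requirement. The second holds because, by (O2), every $b_\xi$ with $\xi>\gamma$ eventually avoids $Z_{\gamma+1}$.
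\end{proof}

A \emph{stem} is a tuple $\vec s=\seq{s_i}{i<\tau}$ of pairwise distinct elements of $K$ of the same length, where $0<\tau<\kappa$. Let $K_{\vec s}$ be the set of stems $\vec t$ with $\vec s\sqsubseteq\vec t$ coordinatewise. Ordered by $\sqsubseteq$, this is a partial order in $\VV[G_\gamma]$. Set $X_{\vec s}=\prod_{i<\tau}X_{s_i}$. When a sequence $\seq{\xi_i}{i<\tau}$ of labels is given, we write $\vec b^{\,q}=\seq{b^q_{\xi_i}}{i<\tau}$.

\begin{lemma}\label{lemma:Generic}
If $D\in\VV[G_\gamma]$ is cofinal in $K_{\vec s}$, then every element of $X_{\vec s}$ extends a member of $D$.
\end{lemma}

\begin{proof}
Let $\seq{b_{\xi_i}}{i<\tau}\in X_{\vec s}$. The sequence of these labels lies in $\VV$. Fix a $\PP_\gamma$-name $\dot D$ for $D$ and $p\in G$ such that $a^p$ contains $\gamma$ and all $\xi_i$, we have $\vec s\sqsubseteq\vec b^{\,p}$, and $p$ forces that $\dot D$ is cofinal in $K_{\vec s}$.

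Let $q\leq p$. By (O2), the condition $q\res\gamma$ forces $\vec b^{\,q}\in K_{\vec s}$. So there are a tuple $\vec t$ and $r\leq q\res\gamma$ in $\PP_\gamma$ such that $r$ forces $\vec b^{\,q}\sqsubseteq\vec t\in\dot D$ and $T^r$ contains all $t_i$. The nodes $b^q_{\xi_i}$ are distinct, so (P4) yields a lifting with $t_i\subseteq(b^q_{\xi_i})^+$ for all $i$. Lemma \ref{lemma:Amalgam} now gives an extension of $q$ that forces the conclusion. The lemma follows by density.
\end{proof}

\begin{definition}
Let $S\in\VV[G_\gamma]$ be a tree. A \emph{chart} for $S$ is a pair $\langle\vec s,R\rangle\in\VV[G_\gamma]$ such that $\vec s$ is a stem, $R\subseteq K_{\vec s}\times S$ and the following hold.
\begin{enumerate}
\item If $\langle\vec t,v\rangle\in R$ and $\vec u\in K_{\vec t}$, then $\langle\vec u,v\rangle\in R$.
\item If $\langle\vec t,v\rangle$ and $\langle\vec t,v'\rangle$ are in $R$, then $v$ and $v'$ are comparable.
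\item For each $\alpha<\kappa$, the set of $\vec t$ with $\langle\vec t,v\rangle\in R$ for some $v\in S(\alpha)$ is cofinal in $K_{\vec s}$.
\end{enumerate}
\end{definition}

By Lemma \ref{lemma:Generic}, every chart defines a continuous function
\[
F_R:X_{\vec s}\longrightarrow[S],\qquad F_R(\vec x)=\bigcup\Set{v}{\langle\vec t,v\rangle\in R\text{ for some $\vec t$ with }\vec x\in N_{\vec t}}.
\]

\begin{lemma}\label{lemma:Charts}
If $S\in\VV[G_\gamma]$ is a thin tree, then every $y\in[S]$ lies in $F_R[X_{\vec s}]$ for some chart $\langle\vec s,R\rangle$ for $S$.
\end{lemma}

\begin{proof}
Fix a $\PP_\gamma$-name $\dot S$ for $S$ and a name $\dot y$ for $y$. By Lemma \ref{lemma:Splitting}, there is $p\in G$ that determines $\dot y$ and forces $\dot y\in[\dot S]$. Since paddings are dense, we may assume that $p$ has labels above $\gamma$ and that the nodes $b^p_\xi$ are pairwise distinct. Let $\seq{\xi_i}{i<\tau}$ enumerate the labels of $p$ above $\gamma$, and set $\vec s=\vec b^{\,p}$. Let $R$ consist of all $\langle\vec t,v\rangle$ with $\vec t\in K_{\vec s}$ for which there is $q\leq p$ with
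\[
q\res\gamma\in G_\gamma,\qquad\vec b^{\,q}\sqsubseteq\vec t\qquad\text{and}\qquad q\Vdash v\subseteq\dot y.
\]
Then $R\in\VV[G_\gamma]$. Any such $q$ forces $v\in\dot S$, hence so does $q\res\gamma$, and therefore $v\in S$. The first property of charts is clear.

For the second, let $q$ and $q'$ witness that $\langle\vec t,v\rangle$ and $\langle\vec t,v'\rangle$ are in $R$. Choose $r\in G_\gamma$ below $q\res\gamma$ and $q'\res\gamma$ whose tree contains all $t_i$, and use (P4) to find a tuple $\vec u$ of top nodes of $r$ with $\vec t\sqsubseteq\vec u$. By Lemma \ref{lemma:Amalgam}, both $q$ and $q'$ have extensions with restriction $r$ in which each $b_{\xi_i}$ equals $u_i$. These extensions form a fork below $p$, so $v$ and $v'$ are comparable.

For the third, let $\vec t\in K_{\vec s}$ and $\alpha<\kappa$. As before, there is $q\leq p$ with $q\res\gamma\in G_\gamma$ and $\vec t\sqsubseteq\vec b^{\,q}$. The restrictions $q'\res\gamma$ of conditions $q'\leq q$ that decide $\dot y\res\alpha$ are dense below $q\res\gamma$ in $\PP_\gamma$. Choose such a $q'$ with $q'\res\gamma\in G_\gamma$, and let $v$ be the value it decides. Then $\langle\vec b^{\,q'},v\rangle\in R$, and $\vec t\sqsubseteq\vec b^{\,q'}$ by (O2).

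Finally, the conditions $q\leq p$ in $G$ witness that $F_R(\seq{b_{\xi_i}}{i<\tau})=y$.
\end{proof}

The last ingredient adapts the use of retractions in the proof of \cite[Theorem 1.11]{LS}.

\begin{lemma}\label{lemma:NoRetract}
If $2\notin\Gamma$, then no $\kappa$-Kurepa tree in $\VV[G]$ is a retract.
\end{lemma}

\begin{proof}
Under this assumption, all $Z_\xi$ are empty and $T$ is closed under unions of chains of length less than $\nu$. Suppose that $S$ is a $\kappa$-Kurepa tree and $h:\Baire\to[S]$ is a retraction. By Lemma \ref{lemma:Basic}, there are $\gamma$ with $S\in\VV[G_\gamma]$ and $y\in[S]\setminus\VV[G_\gamma]$. Choose a chart $\langle\vec s,R\rangle$ and $\vec x\in X_{\vec s}$ with $F_R(\vec x)=y$.

Call $\vec t\in K_{\vec s}$ \emph{flat} if the sequences $v$ with $\langle\vec u,v\rangle\in R$ for some $\vec u\in K_{\vec t}$ are pairwise comparable. The tuple $\vec x$ extends no flat stem, since otherwise $y$ would be the union of these sequences and would lie in $\VV[G_\gamma]$. The stems that are flat or have no flat extension form a cofinal set in $\VV[G_\gamma]$. By Lemma \ref{lemma:Generic}, some stem in $K_{\vec s}$ has no flat extension. After restricting the chart, we may assume that this stem is $\vec s$. Then $F_R$ is not constant on any non-empty relatively open subset of $X_{\vec s}$. Since subsets of $\Baire$ of cardinality less than $\kappa$ are discrete, $F_R$ takes at least $\kappa$ values on each such set.

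Let $Q$ consist of all pairs $\langle\vec t,v\rangle$ such that $\vec t$ is a tuple of nodes of $T$ of length $\lh(v)$ that extends $\vec s$, and
\[
F_R[X_{\vec s}\cap N_{\vec t}]\subseteq N_v\quad\text{and}\quad h[N_v]\subseteq N_v.
\]
The set $Q$ is closed under unions of non-empty chains of length less than $\nu$. For each $\vec x\in X_{\vec s}$, the pair $\langle\vec x\res\alpha,F_R(\vec x)\res\alpha\rangle$ lies in $Q$ for club many $\alpha$, because $F_R$ and $h$ are continuous and $h$ fixes $F_R(\vec x)$. Moreover, $X_{\vec s}\cap N_{\vec t}\neq\emptyset$ for all $\langle\vec t,v\rangle\in Q$ by Lemma \ref{lemma:Pieces}. By choosing $\rho$ points of this set with distinct images and intersecting their clubs, we see that every element of $Q$ has $\rho$ extensions in $Q$ with pairwise incomparable second coordinates.

We can therefore choose $\langle\vec t_\sigma,v_\sigma\rangle\in Q$ for $\sigma\in{}^{{<}\nu}\rho$, increasing with $\sigma$, such that incomparable indices give incomparable sequences $v_\sigma$. As $\rho^{{<}\nu}<\kappa$, some $\alpha<\kappa$ bounds their lengths. For each $z\in{}^\nu\rho$, pick $w_z\in\Baire$ that extends all $v_{z\res i}$. Then $h(w_z)$ also extends all $v_{z\res i}$. So the nodes $h(w_z)\res\alpha\in S(\alpha)$ are pairwise distinct. Since $\rho^\nu\geq\kappa$, this is a contradiction.
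\end{proof}

Following \cite[Definition 4.1]{LS}, a tree is \emph{superthin} if it has fewer than $\kappa$ paths of each limit length below $\kappa$. By \cite[Lemma 4.3]{LS}, if there is a superthin $\kappa$-Kurepa tree, then some $\kappa$-Kurepa tree is a retract.

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
By Section \ref{section:Forcing} and Lemma \ref{lemma:Basic}, it only remains to identify the scenario that holds in $\VV[G]$. For $n\in\Gamma$, let $T_n$ consist of the empty sequence and the nodes of $T$ of colour $n$. Each $T_n$ is a $\kappa$-Kurepa tree by Lemma \ref{lemma:Pieces}. If $2\in\Gamma$, then $T_2$ is superthin by (P1). Together with Lemma \ref{lemma:NoRetract}, this shows that some $\kappa$-Kurepa tree is a retract if and only if $2\in\Gamma$.

\begin{claim*}
Every $\kappa$-Kurepa tree is a continuous image if and only if $1\notin\Gamma$.
\end{claim*}

\begin{proof}[Proof of the Claim]
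Assume that $1\notin\Gamma$. Let $S$ be a $\kappa$-Kurepa tree and choose $\gamma$ with $S\in\VV[G_\gamma]$. By Lemma \ref{lemma:Basic}, there are at most $\kappa$ charts for $S$. The sets $F_R[X_{\vec s}]$ are coverable by Lemmas \ref{lemma:Pieces} and \ref{lemma:Closure}, and their union is $[S]$ by Lemma \ref{lemma:Charts}. So the closed set $[S]$ is coverable.

Assume that $1\in\Gamma$ and that $f:\Baire\to[T]$ is a continuous surjection. Choose $\gamma$ such that the code of $f$ lies in $\VV[G_\gamma]$, and $\xi>\gamma$ such that $b_\xi$ has colour $1$. By Lemma \ref{lemma:Splitting}, some $p\in G$ with $\xi\in a^p$ strongly determines the canonical name for $b_\xi$. Add a level to $p$ in which $b^p_\xi$ has two successors. The two ways of extending $b^p_\xi$, with all other components chosen identically, form a weak fork that contradicts the choice of $p$.
\end{proof}

\begin{claim*}
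Some $\kappa$-Kurepa tree is a continuous image if and only if $\Gamma\neq\{1\}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
If $2\in\Gamma$, then there is even a retract. If $0\in\Gamma$, then take $\gamma=0$. By Lemma \ref{lemma:Basic}, the set $[T_0]$ consists of $X_{\langle0\rangle}$ and at most one further point, so it is coverable.

Let $\Gamma=\{1\}$, let $S$ be a thin tree and let $f:\Baire\to[S]$ be a continuous surjection. Choose $\gamma$ such that $\VV[G_\gamma]$ contains $S$ and the code of $f$. Given $\dot y^G\in[S]$, let $p\in G$ strongly determine $\dot y$. By Lemma \ref{lemma:Amalgam}, any two extensions of $p$ whose restrictions lie in $G_\gamma$ can be extended to have the same restriction, and they then form a weak fork below $p$. Hence
\[
\dot y^G=\bigcup\Set{v}{\exists q\leq p~[q\res\gamma\in G_\gamma\wedge q\Vdash v\subseteq\dot y]}\in\VV[G_\gamma].
\]
By Lemma \ref{lemma:Basic}, it follows that $|[S]|\leq\kappa$.
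\end{proof}

Consequently, the choices $\Gamma=\{0\}$, $\{2\}$, $\{0,1\}$, $\{1,2\}$ and $\{1\}$ yield the scenarios (I), (II), (III), (IV) and (V), respectively.
\end{proof}

\section{Trees of theories}

We now drop the assumption $(*)$ and prove Theorem \ref{theorem:Lower}. Through G\"odel pairing, each $e\in{}^\kappa2$ codes a binary relation $<_e$ on $\kappa$. Let $\WO$ be the set of codes of well-orders of $\kappa$. This set is closed, because $\cof(\kappa)>\omega$. The following boundedness argument is due to L\"ucke and Schlicht (see the proofs of \cite[Theorem 1.5]{LS15} and \cite[Theorem 1.4]{LS}). We include it in the form that we need.

\begin{lemma}\label{lemma:Bounded}
The order types of the elements of a coverable subset of $\WO$ are bounded in $\kappa^+$.
\end{lemma}

\begin{proof}
Otherwise, there is a continuous $f:\Baire\to\WO$ whose values have unbounded order types. Call $\langle u,\alpha\rangle\in\Seq\times\kappa$ \emph{large} if the ranks of $\alpha$ in the well-orders $<_{f(w)}$ with $w\in N_u$ are unbounded in $\kappa^+$. Some pair $\langle\emptyset,\alpha\rangle$ is large.

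Let $\langle u,\alpha\rangle$ be large. For each $\zeta<\kappa^+$, there are $w\in N_u$ and $\alpha'<_{f(w)}\alpha$ such that $\alpha'$ has rank $\zeta$ in $<_{f(w)}$. By continuity, there is $u'\in\Seq$ with $u\subseteq u'\subseteq w$ and $\alpha'<_{f(w')}\alpha$ for all $w'\in N_{u'}$. One pair $\langle u',\alpha'\rangle$ arises for unboundedly many $\zeta$, and this pair is large. By iterating this step, we obtain pairs $\langle u_n,\alpha_n\rangle$ such that $\seq{\alpha_n}{n<\omega}$ is $<_{f(w)}$-descending for every $w$ that extends $\bigcup_nu_n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Lower}]
By our assumption, $\kappa^+$ is a successor cardinal in $\LL$. If $A\subseteq\kappa$ codes a well-order whose type is its cardinal predecessor in $\LL$, then $(\kappa^+)^{\LL[A]}=\kappa^+$. Fix such an $A$. For infinite $\alpha<\kappa$, an \emph{$\alpha$-model} is a model of $\mathrm{ZF}^-$ of the form
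\[
\langle\LL_\beta[A\cap\alpha],\in,A\cap\alpha,\alpha,e\rangle,
\]
with distinguished elements $\alpha$ and $e$, in which $\alpha$ is a cardinal and every element is definable from ordinals below $\alpha$. Its \emph{theory} is taken in the language with constants for these ordinals.

\begin{claim*}
There is an infinite $\alpha_0<\kappa$ such that for each $\alpha\in(\alpha_0,\kappa)$, there are fewer than $\kappa$ many $\alpha$-models.
\end{claim*}

\begin{proof}[Proof of the Claim]
It suffices to bound the heights $\beta$ of the $\alpha$-models below $\kappa$. In $\LL[A\cap\alpha]$, every $\alpha$-model has the same cardinality as $\alpha$. So we are done if, for every infinite $\alpha<\kappa$, the interval $(\alpha,\kappa)$ contains a cardinal of $\LL[A\cap\alpha]$. Otherwise, let $\alpha_0$ be a counterexample. If $\alpha_0<\alpha<\kappa$, then $\LL[A\cap\alpha]$ contains a surjection from $\alpha_0$ onto $\alpha$. By condensation, such a surjection appears in $\LL_{\beta_0}[A\cap\alpha]$ for some $\beta_0<\kappa$, and all $\alpha$-models have height less than $\beta_0$.
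\end{proof}

Let $I=\WO\cap\LL[A]$. This is a subset of $\LL_{\kappa^+}[A]$, and the order types of its elements are unbounded in $\kappa^+$. For $e\in I$, consider the structure $M_e=\langle\LL_{\kappa^+}[A],\in,A,\kappa,e\rangle$. Given $\alpha<\kappa$, let $\Theta_e(\alpha)$ be its theory with constants for the ordinals below $\alpha$, and let $H_e(\alpha)\prec M_e$ consist of the elements definable from these ordinals. The set
\[
C_e=\Set{\alpha\in(\alpha_0,\kappa)}{H_e(\alpha)\cap\kappa=\alpha}
\]
is a club, and one can read off from $\Theta_e(\alpha)$ whether $\alpha\in C_e$. For $\alpha\in C_e$, condensation shows that the transitive collapse of $H_e(\alpha)$ is an $\alpha$-model with theory $\Theta_e(\alpha)$.

Set $y_e(\alpha)=\Theta_e(\alpha)$ for $\alpha\in C_e$, and $y_e(\alpha)=\emptyset$ for all other $\alpha<\kappa$. Since $|\HH(\kappa)|=\kappa$, we may regard $y_e$ as an element of $\Baire$. Let $S$ be the tree of all proper initial segments of elements of $Y=\Set{y_e}{e\in I}$.

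For $\alpha\in C_e$, the theory $\Theta_e(\alpha)$ determines both $y_e\res(\alpha+1)$ and $e\res\alpha$. Hence $y_e\mapsto e$ is a well-defined continuous map from $Y$ onto $I$, and $|[S]|>\kappa$. Moreover, for $\delta<\kappa$, the node $y_e\res\delta$ is either constantly $\emptyset$ or determined by $\alpha=\max(C_e\cap(\delta+1))$ together with an $\alpha$-model. By the claim, $S$ is a $\kappa$-Kurepa tree.

The set $Y$ is dense in $[S]$. If $S$ were a continuous image, then $Y$ and $I$ would be coverable by Lemma \ref{lemma:Closure}, contradicting Lemma \ref{lemma:Bounded}. This proves (1).

For (2), assume that $\mu^\omega<\kappa$ for all $\mu<\kappa$. By \cite[Lemma 4.3]{LS}, it suffices to show that $S$ is superthin. Let $\delta<\kappa$ be a limit ordinal. If $\cof(\delta)=\omega$, then our assumption implies that there are fewer than $\kappa$ paths of length $\delta$. So assume that $\cof(\delta)>\omega$. Since $S$ is thin, fewer than $\kappa$ paths of length $\delta$ eventually take the value $\emptyset$.

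Let $t$ be any other path of length $\delta$, so that $B=\Set{\alpha<\delta}{t(\alpha)\neq\emptyset}$ is unbounded in $\delta$. For $\alpha\in B$, let $P_\alpha$ be the $\alpha$-model with theory $t(\alpha)$. If $\alpha<\alpha'$ are in $B$, then $t(\alpha)\subseteq t(\alpha')$. Interpreting the same definitions in both models therefore gives an elementary embedding of $P_\alpha$ into $P_{\alpha'}$ that fixes the ordinals below $\alpha$ and sends $\alpha$ to $\alpha'$. These embeddings commute, and their direct limit is well-founded because $\cof(\delta)>\omega$. In its transitive collapse, the distinguished ordinal is $\delta$ and the predicate is $A\cap\delta$. By condensation, this collapse is a $\delta$-model with theory $\bigcup_{\alpha\in B}t(\alpha)$. This theory determines $t$, so the claim shows that there are fewer than $\kappa$ such paths.
\end{proof}

\section{Open questions}

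In the models of Theorem \ref{theorem:Main}, every $\kappa$-Kurepa tree has exactly $\kappa^+$ branches. It is natural to ask whether this is necessary.

\begin{question}
Are scenarios \textup{(I)} and \textup{(II)} compatible with the existence of a $\kappa$-Kurepa tree with more than $\kappa^+$ branches?
\end{question}

At inaccessible cardinals, the scenario is always (IV), but one can restrict attention to narrower trees. A tree $T$ is \emph{stationary slim} if $|T(\alpha)|\leq|\alpha|$ for stationarily many $\alpha<\kappa$. By \cite[Theorem 1.10]{LS}, a stationary slim Kurepa tree at an inaccessible cardinal can be a retract. The proof of Lemma \ref{lemma:Splitting} uses $\theta<\kappa$ and does not apply in this setting.

\begin{question}
Is it consistent that $\kappa$ is inaccessible, stationary slim $\kappa$-Kurepa trees exist, and all of them are continuous images?
\end{question}

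\end{document}
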